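\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\SReg}{\mathsf{Reg}^{\mathsf{sel}}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\epsilon}

\title{On Agnostic Sequential Prediction with Adversarial Injections}
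\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prediction strategy is given for the adversarial injection model with arbitrary labels, in which an unknown subset of the rounds carries i.i.d.\ instances from an unknown distribution and abstention is charged only on those rounds.
For every class of VC dimension $d$, under oblivious injections and adaptive labels, the expected regret and the expected number of charged abstentions over $T$ rounds are both $O(\sqrt{dT}\log^{3/2}T)$, which is optimal up to the logarithmic factor.
If the comparator is scored only on the rounds where the learner predicts, the minimax rate is shown to be $d^{1/3}T^{2/3}$ instead, again up to logarithmic factors.
For oblivious injections, these results remove the bracketing assumption of Montasser (2026); they are built on the epoch-wise empirical coverings that Bhatt, Ryu, and Kim (2022) used for portfolio selection.
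\end{abstract}

\section{Introduction}

Consider the following prediction game, a version with arbitrary labels of the adversarial injection model of \citet{GHMS2023}.
Fix an instance space $\Xc$, a finite label set $\Yc$ with $|\Yc|\ge2$, a class $\Fc$ of functions from $\Xc$ to $\Yc$, and a horizon $T\ge3$.
An adversary chooses a distribution $\mu$ on $\Xc$, which the learner does not know.
Each round $t\in[T]:=\{1,\ldots,T\}$ has three stages.
\begin{enumerate}\itemsep0.1em
\item The adversary privately declares the round \emph{clean} or \emph{injected}. On a clean round, $x_t\sim\mu$ is drawn independently of the past. On an injected round, the adversary supplies $x_t$.
\item The learner sees $x_t$ and chooses a distribution $\pi_t$ on $\Yc\cup\{\bot\}$, where $\bot$ stands for abstention.
\item The adversary chooses any label $y_t\in\Yc$, possibly at random, knowing the past, $x_t$, and $\pi_t$. The output $\hat y_t\sim\pi_t$ is then drawn and $y_t$ is revealed.
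\end{enumerate}
The injections are \emph{oblivious} if the injected rounds and their instances are fixed before the game, and \emph{adaptive} if they may depend on the past.
In both cases there is no limit on the number of injections, and the labels are adaptive.
The learner wishes to keep two quantities small, the regret and the number of abstentions on clean rounds:
\[
\Reg:=\sum_{t=1}^T\ind{\hat y_t\notin\{y_t,\bot\}}-\min_{f\in\Fc}\sum_{t=1}^T\ind{f(x_t)\ne y_t},
\qquad
\Abs:=\sum_{t\text{ clean}}\ind{\hat y_t=\bot}.
\]
A stricter convention scores the comparator only where the learner predicts. It leads to the \emph{selective regret}
\[
\SReg:=\max_{f\in\Fc}\sum_{t:\,\hat y_t\ne\bot}\bigl(\ind{\hat y_t\ne y_t}-\ind{f(x_t)\ne y_t}\bigr)\ \ge\ \Reg .
\]

Most work on this model concerns the binary \emph{realizable} case, where $y_t=f^\star(x_t)$ for a fixed $f^\star\in\Fc$.
\citet{GHMS2023} showed that every VC class is then learnable if $\mu$ is known.
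For unknown $\mu$, \citet{EdelmanGoel2026} proved that mistakes and clean abstentions cannot both be $o(\sqrt T)$, and \citet{YuBlanchard2026} obtained sublinear bounds for every VC class under oblivious injections.
Tight tradeoffs between the two errors are the subject of \citet{BEGNY2026}.

For arbitrary labels, \citet{Montasser2026} recently obtained sublinear excess error and sublinear abstention, against oblivious and adaptive adversaries, for classes with bounded bracketing numbers witnessed by brackets of bounded VC dimension.
This covers halfspaces and threshold networks, but the VC dimension does not control bracketing numbers (Example~\ref{ex:segments}).
Two questions remain. Is finite VC dimension enough when the labels are arbitrary? How much do arbitrary labels cost?

We answer both questions for oblivious injections.
Finite VC dimension is enough, and so is finite Natarajan dimension when there are more than two labels.
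For $\Reg$, arbitrary labels cost at most logarithmic factors in the worst case: for every $B\ge d$, regret $\widetilde O(dT/B)$ is attainable with $\widetilde O(B)$ clean abstentions.
For $\SReg$ the cost is polynomial, and the optimal regret at the same level of abstention is $\widetilde\Theta(T\sqrt{d/B})$.
Our strategy starts from the method of \citet{BhattRyuKim2022}, who compete with an infinite class by mixing, in each epoch, over a covering computed from the side information seen so far.

Section~\ref{sec:review} recalls empirical coverings and describes a mixture rule that is allowed to abstain.
Section~\ref{sec:main} gives the strategy, its guarantees, matching lower bounds, and examples, two of which allow adaptive injections.
The upper bounds are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:related} discusses earlier work and limitations.
The lower bounds and the examples are verified in the appendices.

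\section{A Review of Empirical Coverings and Mixtures}
\label{sec:review}

Logarithms are natural unless a base is shown, and $c$ denotes an absolute constant whose value may change.
The notation $\widetilde O$ hides powers of $\log(T|\Yc|)$.
We write $x^s=(x_1,\ldots,x_s)$ and let $n_s$ be the number of clean rounds among the first $s$.
All sets and selections below are assumed measurable, which can be arranged if $\Xc$ or $\Fc$ is countable.

\subsection{Empirical Coverings}

Let $d\ge1$ be the Natarajan dimension of $\Fc$; for two labels it is the VC dimension. Put
\[
D:=d\log(2T|\Yc|^2),\qquad\text{so that } D\ge\log(8T).
\]
By Natarajan's lemma \citep[Lemma 29.4]{SSBD2014}, $\Fc$ has at most $e^D$ restrictions to any $2T$ points.
Hence the class of disagreement sets
\[
\Hc:=\bigl\{\{x: f(x)\ne f'(x)\}: f,f'\in\Fc\bigr\}
\]
has at most $e^{2D}$ traces on any $2T$ points.
We say that $h\in\Hc$ \emph{avoids} a sequence if it contains none of its terms.

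Let $\Pc_s:=\{f(x^s):f\in\Fc\}$ be the set of label \emph{patterns} on the first $s$ instances; $\Pc_0$ consists of the empty pattern.
For each $p\in\Pc_s$ fix a representative $f_p\in\Fc$ with $f_p(x^s)=p$.
These representatives form the minimal empirical covering of \citet{BhattRyuKim2022}, whose strategy recomputes it at times $1,2,4,\ldots$ and mixes over it until the next such time.
The method works because a function and its representative rarely differ on future data.
On clean rounds this remains true under injections, since extra points only refine the covering.
To quantify it we use the relative Vapnik--Chervonenkis inequality.

\begin{lemma}[{see \citealp[Theorem 5.1]{BBL2005}}]\label{lem:vc}
Let $\Cc$ be a class of sets with at most $e^w$ traces on any $2n$ points, and let $\xi_1,\ldots,\xi_n$ be i.i.d.\ from $\mu$. With probability at least $1-\delta$, every $C\in\Cc$ satisfies
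\[
n\mu(C)\le 2|\{i:\xi_i\in C\}|+4w+4\log(4/\delta).
\]
\end{lemma}

The cited form is $\mu(C)-\mu_n(C)\le2\sqrt{\alpha\mu(C)}$, where $\mu_n$ is the empirical measure and $\alpha=(w+\log(4/\delta))/n$.
The form above follows from $2\sqrt{\alpha\mu(C)}\le\mu(C)/2+2\alpha$.

\begin{lemma}\label{lem:diam}
Let $\Cc$ have at most $e^w$ traces on any $2T$ points. Even under adaptive injections, with probability at least $1-1/T$,
\[
n_s\mu(C)\le2|\{i\le s:x_i\in C\}|+4w+8\log(2T)\quad\text{for all }s\le T\text{ and }C\in\Cc.
\]
In particular, with probability at least $1-1/T$, the quantity $\Delta_s:=\sup\{\mu(h):h\in\Hc\text{ avoids }x^s\}$ satisfies $n_s\Delta_s\le16D$ for all $s\le T$.
\end{lemma}
\begin{proof}
Generate the clean instances as successive terms of an i.i.d.\ sequence $\xi_1,\xi_2,\ldots$, so that $\xi_1,\ldots,\xi_{n_s}$ is a subsequence of $x^s$.
Apply Lemma~\ref{lem:vc} with $\delta=T^{-2}$ for each $n\in[T]$.
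For the last claim take $\Cc=\Hc$ and $w=2D$.
\end{proof}

\subsection{Mixtures with Abstention}

A \emph{forecast} is a distribution $\pi$ on $\Yc\cup\{\bot\}$. Its loss on the label $y$ is the probability of a mistake,
\[
\ell(\pi,y):=\pi(\Yc\setminus\{y\}).
\]
\citet{NeuZhivotovskiy2020} observed that abstaining in proportion to the disagreement among experts removes the $\sqrt T$ term from the regret of exponential weights.
We need a version in which the experts may themselves abstain.

Suppose that $N$ experts issue forecasts $\pi^1,\ldots,\pi^N$ on a given round, and let $\eta\in(0,1]$.
Let $w_i$ be proportional to $\exp(-\eta L_i)$, where $L_i$ is the loss of expert $i$ since the mixture was started, and normalize so that $\sum_iw_i=1$.
With $\bar\pi:=\sum_iw_i\pi^i$, the \emph{$\eta$-mixture} of the experts issues
\begin{equation}\label{eq:mixture}
\pi(y):=\bar\pi(y)\bigl(1-\eta+\eta\bar\pi(y)\bigr),\qquad y\in\Yc,
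\end{equation}
and puts the remaining mass on $\bot$.

\begin{proposition}\label{prop:mix}
\emph{(a)} On every sequence of labels, the total loss of the $\eta$-mixture exceeds that of any expert by at most $(\log N)/\eta$.

\emph{(b)} On every round, $\pi(y)\le\bar\pi(y)$ for all $y\in\Yc$, and for every $g\in\Yc$,
\[
\pi(\bot)\le(1+\eta)\bar\pi(\bot)+2\eta\,\ell(\bar\pi,g).
\]
\end{proposition}
\begin{proof}
Fix a round and a label $y$. Let $Z:=\ell(\pi^i,y)\in[0,1]$ with $i\sim w$, and let $b:=\E Z=\ell(\bar\pi,y)$.
Since $e^u\le1+u+u^2$ for $u\le1$ and $\operatorname{Var}Z\le b(1-b)$,
\[
\E e^{-\eta Z}\le e^{-\eta b}(1+\eta^2\operatorname{Var}Z)\le\exp\bigl(-\eta b(1-\eta+\eta b)\bigr).
\]
Every label $y'\ne y$ has $\bar\pi(y')\le b$, so \eqref{eq:mixture} gives
\[
\ell(\pi,y)\le b(1-\eta+\eta b)\le-\frac1\eta\log\E e^{-\eta Z}.
\]
Summed over the rounds, the right side telescopes to $-\eta^{-1}\log(N^{-1}\sum_ie^{-\eta L_i})$, with $L_i$ the final losses. This proves (a).

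The first claim of (b) is immediate from \eqref{eq:mixture}. For the second, separate the term $y=g$:
\[
\pi(\bot)-\bar\pi(\bot)=\eta\sum_{y\in\Yc}\bar\pi(y)(1-\bar\pi(y))
\le\eta\bigl(1-\bar\pi(g)+\ell(\bar\pi,g)\bigr)
=\eta\bigl(\bar\pi(\bot)+2\ell(\bar\pi,g)\bigr).\qedhere
\]
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Empirical Coverings with Adversarial Injections}

Injections create two difficulties for the covering method.
First, a function and its representative may differ on every injected round.
The learner must abstain on such rounds without knowing the function and without abstaining on many clean rounds.
Second, all the clean rounds may fall in one short stretch of time, so the covering has to be refreshed often, say every $B$ rounds.
But restarting a standard experts algorithm that often costs order $\sqrt B$ per restart, and balancing the total $T/\sqrt B$ against $B$ gives only $T^{2/3}$.

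We isolate the first difficulty in a definition.
Fix $B\in[T]$ and divide the rounds into \emph{blocks} $(s,s+B]\cap[T]$, where $s$ is a multiple of $B$.
A \emph{container scheme with parameters $(\lambda,\kappa)$} consists of integers $K\ge1$ and $m\ge0$ with $m+\log K\le\lambda$, and of sets $C_{1,t},\ldots,C_{K,t}\subseteq\Xc$ for each round $t$.
These sets are determined by $x^{t-1}$ and by coins tossed before round $t$.
For every block $I=(s,s+B]\cap[T]$ they must satisfy two conditions.
\begin{itemize}
\item[(C1)] On every realization, for each $h\in\Hc$ that avoids $x^s$, there is an index $k\in[K]$ such that $x_t\in h\setminus C_{k,t}$ for at most $m$ rounds $t\in I$.
\item[(C2)] For each $t\in I$, with probability at least $1-1/T$, we have $n_s\mu(C_{k,t})\le\kappa$ for all $k\in[K]$.
\end{itemize}
Thus one sequence of containers catches nearly all the disagreements between a function and its representative, while every container is small under $\mu$.
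We deal with the second difficulty by keeping coverings at all dyadic time scales at once.

\paragraph{Proposed Strategy}
We begin with the containers for a block $I=(s,s+B]\cap[T]$.
Put $m:=\lfloor6D\rfloor$ and $K:=(T+1)^m$.
If $s<8$, every container is $\Xc$.
Otherwise, let $r:=\lfloor s/8\rfloor$, draw $i_1,\ldots,i_{2r}$ independently and uniformly from $[s]$, and set $z_j:=x_{i_j}$.
For $V\subseteq\Hc$, let $N_j(V)$ be the number of traces of $V$ on $z^j$, and let $V[x]:=\{h\in V:x\in h\}$.
Call $x$ \emph{$j$-heavy for $V$} if $N_j(V[x])>N_j(V)/2$, and define
\begin{equation}\label{eq:container}
C(V):=\bigl\{x: x\text{ is $j$-heavy for $V$ for at least $r/2$ values of }j\in\{r,\ldots,2r-1\}\bigr\}.
\end{equation}
For $U\subseteq I$, let
\[
V_U:=\{h\in\Hc: h\text{ avoids }z^r\text{ and }x_u\in h\text{ for all }u\in U\}.
\]
The containers are indexed by the sets $U\subseteq I$ with $|U|\le m$, of which there are at most $K$, and are given by
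\[
C_{U,t}:=C(V_{U\cap(s,t)}).
\]
Any unused index is assigned the empty set.

Next we define the predictions, which can be formed from any container scheme.
Let $J:=\lceil\log_2(T/B)\rceil$.
For $0\le j\le J$, an \emph{epoch of level $j$} is an interval $(s,s+2^jB]$ with $s$ a multiple of $2^jB$; rounds after $T$ are ignored.
For each such epoch $I$ and each pattern $p\in\Pc_s$, we define a forecaster $Q(I,p)$ that acts during $I$.
\begin{itemize}
\item If $j=0$, then $Q(I,p)$ is the $1$-mixture of $K$ experts. Expert $k$ abstains if $x_t\in C_{k,t}$ and predicts $f_p(x_t)$ otherwise.
\item If $j\ge1$, split $I$ at its midpoint $s'$ into epochs $I'$ and $I''$ of level $j-1$. During $I'$, the forecaster $Q(I,p)$ copies $Q(I',p)$. During $I''$, it is the $2^{-j}$-mixture of the forecasters $Q(I'',p')$, where $p'$ ranges over the patterns in $\Pc_{s'}$ that extend $p$.
\end{itemize}
The learner follows the forecaster of the epoch $(0,2^JB]$ and the empty pattern.
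The rate $2^{-j}$ is chosen so that every level contributes about the same amount to the regret, and about the same number of clean abstentions.

\subsection{Performance Guarantees and Examples}

In the following statements, $\mu$ and the labels are arbitrary.

\begin{theorem}[Regret]\label{thm:main}
Let $\Fc$ have Natarajan dimension $d$, and let $B\in[T]$. Under oblivious injections, the proposed strategy satisfies
\[
\E[\Reg]\le c\,\frac TB\,D\log T,\qquad \E[\Abs]\le c\,(B+D\log T)\log T .
\]
For $B=\min\{T,\lceil\sqrt{DT}\rceil\}$, both are $O(\sqrt{DT}\log T)$. With two labels this is $O(\sqrt{dT}\log^{3/2}T)$.
\end{theorem}

\begin{theorem}[Selective regret]\label{thm:selective}
In the same setting, for every $B\in[T]$ there is a strategy with
\[
\E[\SReg]\le c\,T\sqrt{\frac{D\log T}{B}},\qquad \E[\Abs]\le c\,B\log T .
\]
For a suitable $B$, both are $\widetilde O(d^{1/3}T^{2/3})$. The strategy does not use the labels of the rounds on which it abstains.
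\end{theorem}

Neither rate can be improved by more than logarithmic factors.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\Yc=\{0,1\}$ and $1\le d\le T$.

\emph{(a)} For every class of VC dimension $d$, there is an adversary without injections against which every learner has $\max\{\E[\Reg],\E[\Abs]\}\ge\sqrt{dT}/6$.

\emph{(b)} There is a class of VC dimension $d$ with the following property. Let $L$ be an integer with $d\le L\le T$. If a learner has $\E[\Abs]\le L/8$ against all adversaries with oblivious injections, then one of these adversaries forces
\[
\E[\SReg]\ge\frac T{46}\sqrt{\frac dL}.
\]
\end{theorem}

Taking $L=\lceil d^{1/3}T^{2/3}\rceil$ in (b) gives the lower bound $\Omega(d^{1/3}T^{2/3})$.
The tradeoff in Theorem~\ref{thm:main} is also optimal in $T$ away from the balanced choice of $B$.
Indeed, \citet{YuBlanchard2026} give a class of VC dimension one such that, for every learner and every $\alpha\in[0,1]$, some realizable oblivious adversary forces at least $T^\alpha/32$ expected mistakes or at least $T^{1-\alpha}/2$ expected clean abstentions.

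The claims in the next three examples are proved in Appendix~\ref{app:examples}.

\begin{example}[Segments in finite planes]\label{ex:segments}
Let $\Xc$ be the disjoint union of the planes $\mathbb F_q^2$ over primes $q\ge5$, and identify $\mathbb F_q$ with $\{0,\ldots,q-1\}$.
Let $\Fc$ consist of the indicators of the segments $\{(u,au+b):0\le u\le\theta\}\subseteq\mathbb F_q^2$.
This class has VC dimension at most two and infinite Littlestone dimension, and its bracketing numbers at scale $1/4$ have no bound that is uniform in $\mu$.
Theorem~\ref{thm:main} gives the rate $O(\sqrt T\log^{3/2}T)$ uniformly in $\mu$.
\end{example}

\begin{example}[Brackets and adaptive injections]\label{ex:brackets}
Let $\Yc=\{0,1\}$. A \emph{bracket} $[l,u]$ is the set of functions lying pointwise between two binary functions $l\le u$.
Let $\Uc$ be a class of VC dimension $v\ge1$.
Suppose that, for every sequence of at most $T$ points, $\Fc$ is covered by $N$ brackets with endpoints in $\Uc$, each having $l\ne u$ on at most $b$ terms of the sequence.
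This holds with $b=\eps T$ if $\Uc$ witnesses an $\eps$-bracketing number of at most $N$ for every distribution.
Then a different choice of containers gives, under \emph{adaptive} injections,
\[
\E[\Reg]\le c\,\frac TB(\log N+D\log T),\qquad
\E[\Abs]\le c\,(B+b+D+v\log T)\log T .
\]
\end{example}

\begin{example}[Halfspaces]\label{ex:halfspaces}
Halfspaces in $\mathbb R^k$, with $k<T$, satisfy the assumption of Example~\ref{ex:brackets} with $b=0$, $\log N=O(k\log T)$, and $v=O(k^2\log(k+1))$.
Under adaptive injections, $\E[\Reg]$ and $\E[\Abs]$ can therefore both be made $\widetilde O(\sqrt{kT}+k^2)$.
By Theorem~\ref{thm:lower}(a), this is optimal up to logarithmic factors when $T\ge k^3$.
\end{example}

\section{Proofs}
\label{sec:proofs}

Theorem~\ref{thm:main} follows from two separate statements.
The first concerns the tree of mixtures and allows adaptive injections.
The second concerns the containers and is the only place where obliviousness is used.

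\begin{theorem}\label{thm:tree}
Suppose that the learner uses a container scheme with parameters $(\lambda,\kappa)$, where $\kappa\ge16D$. Then
\[
\E[\Reg]\le\frac{2T}B(\lambda+JD),\qquad
\E[\Abs]\le6(J+1)B+11\kappa\log(eT)+2 .
\]
\end{theorem}

\begin{proposition}\label{prop:containers}
Under oblivious injections, the sets $C_{U,t}$ form a container scheme with parameters $\lambda=\kappa=cD\log T$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:tree}}

Step 1 bounds the regret on every individual sequence.
Step 2 bounds the probability of abstaining on one clean round, and Step 3 adds up these probabilities.

\subsubsection*{Step 1. Regret on an Individual Sequence}

We claim that, for every epoch $I=(s,s+2^jB]$ and every $f\in\Fc$, the total loss of $Q(I,f(x^s))$ is at most
\begin{equation}\label{eq:induction}
\sum_{t\in I}\ind{f(x_t)\ne y_t}+2^j(\lambda+jD).
\end{equation}
Write $p=f(x^s)$, and first let $j=0$.
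The set $h=\{f\ne f_p\}$ avoids $x^s$.
The expert $k$ provided by (C1) either abstains or predicts $f(x_t)$ on all but $m$ rounds of $I$.
Proposition~\ref{prop:mix}(a) adds at most $\log K$, and $m+\log K\le\lambda$.

For $j\ge1$, apply the induction hypothesis to $Q(I',p)$ and to $Q(I'',f(x^{s'}))$.
The latter is one of the at most $e^D$ experts mixed during $I''$, because $f(x^{s'})$ extends $p$.
By Proposition~\ref{prop:mix}(a), the excess loss over $f$ is at most
\[
2\cdot2^{j-1}\bigl(\lambda+(j-1)D\bigr)+2^jD=2^j(\lambda+jD).
\]
This proves \eqref{eq:induction}.
The expected number of mistakes equals $\E\sum_t\ell(\pi_t,y_t)$, and $2^J\le2T/B$, so the regret bound follows from the case $j=J$.

\subsubsection*{Step 2. Abstention on One Clean Round}

Fix $t$, and condition on everything that happens before $x_t$ is drawn.
Each forecaster that is active at round $t$ is then a fixed map $x\mapsto\pi_x$ from instances to forecasts.
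The weights of all mixtures are fixed as well and do not depend on $x$.
Let $I_j=(s_j,s_j+2^jB]$ be the epoch of level $j$ that contains $t$, and put
\[
\eps_j(t):=\min\{1,\kappa/n_{s_j}\},\qquad\text{with }\kappa/0:=\infty .
\]
Let $\Omega_t$ be the event that $\mu(C_{k,t})\le\eps_0(t)$ for all $k$ and $\Delta_{s_j}\le\eps_j(t)$ for all $j$.
This event is determined before $x_t$ is drawn.
By (C2) and Lemma~\ref{lem:diam}, it fails with probability at most $2/T$.

We first show that all the labels predicted below a node of the tree come from functions with the pattern of that node.

\begin{lemma}\label{lem:dominated}
For every $j$ and $p\in\Pc_{s_j}$, there is a finitely supported distribution $\nu$ on $\{f\in\Fc:f(x^{s_j})=p\}$ such that the forecast of $Q(I_j,p)$ at round $t$ satisfies
\[
\pi_x(y)\le\nu\{f:f(x)=y\}\qquad\text{for all }x\in\Xc,\ y\in\Yc .
\]
If $Q(I_j,p)$ forms a mixture at round $t$, the same bound holds for its average $\bar\pi_x$.
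\end{lemma}
\begin{proof}
For $j=0$, take the point mass at $f_p$.
Let $j\ge1$.
If $t$ is in the first half of $I_j$, use the distribution for $Q(I_{j-1},p)$.
Otherwise, average the distributions for the experts $Q(I_{j-1},p')$ with the weights of the mixture.
Each $p'$ extends $p$, so the result has the required support.
It dominates $\bar\pi_x$ by linearity, and hence $\pi_x$ by Proposition~\ref{prop:mix}(b).
\end{proof}

Let $a_j$ be the maximum of $\int\pi_x(\bot)\,d\mu(x)$ over the forecasters $Q(I_j,p)$, $p\in\Pc_{s_j}$, and suppose that $\Omega_t$ holds.
We apply Proposition~\ref{prop:mix}(b) with $g=f_p(x)$.
At level $0$ we have $\ell(\bar\pi_x,f_p(x))=0$, and each expert abstains on a set of measure at most $\eps_0(t)$. Thus $a_0\le2\eps_0(t)$.

At a level $j\ge1$, we have $a_j=a_{j-1}$ if $t$ is in the first half of $I_j$.
If $t$ is in the second half, Lemma~\ref{lem:dominated} gives
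\[
\int\ell(\bar\pi_x,f_p(x))\,d\mu(x)\le\sum_f\nu(f)\,\mu\{f\ne f_p\}\le\Delta_{s_j}\le\eps_j(t).
\]
In both cases $a_j\le(1+2^{-j})a_{j-1}+2^{1-j}\eps_j(t)$.
Since $\prod_{j\ge1}(1+2^{-j})\le e$, on $\Omega_t$ we obtain
\begin{equation}\label{eq:oneround}
a_J\le2e\sum_{j=0}^J2^{-j}\eps_j(t).
\end{equation}
If round $t$ is clean, $a_J$ is the conditional probability that the learner abstains.

\subsubsection*{Step 3. Summing over the Clean Rounds}

If $t$ is the $i$-th clean round and lies in an epoch $(s,s+L]$, then $n_s\ge i-L$.
For every $\beta>0$,
\begin{equation}\label{eq:harmonic}
\sum_{i=1}^T\min\Bigl\{1,\frac{\beta}{(i-L)_+}\Bigr\}\le L+\beta\log(eT).
\end{equation}
Hence $\sum_{t\text{ clean}}\eps_j(t)\le2^jB+\kappa\log(eT)$ on every realization.
Together with \eqref{eq:oneround}, this gives
\[
\E[\Abs]\le2e\sum_{j=0}^J2^{-j}\bigl(2^jB+\kappa\log(eT)\bigr)+\sum_{t=1}^T\P(\Omega_t^c)
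\le2e(J+1)B+4e\kappa\log(eT)+2 ,
\]
which implies the stated bound. \qed

\subsection{Proof of Proposition~\ref{prop:containers}}

We have $m+\log K=O(D\log T)$, so it remains to check (C1) and (C2).
Fix a block $I=(s,s+B]\cap[T]$.
Both conditions are trivial when $s<8$, so assume $s\ge8$.
Then $s/16\le r\le s/8$.

\subsubsection*{Step 1. Catching the Disagreements}

Let $h\in\Hc$ avoid $x^s$.
Start with $U=\emptyset$, go through $I$ in order, and add $t$ to $U$ whenever $x_t\in h\setminus C(V_U)$.
Throughout this process $h\in V_U$, so the potential
\[
\Phi(V_U):=\frac1r\sum_{j=r}^{2r-1}\log_2N_j(V_U)
\]
stays in $[0,2D/\log2]$.
When $t$ is added, $V_U$ is replaced by $V_U[x_t]$.
No count $N_j$ increases, and by \eqref{eq:container} more than half of them are at least halved.
The potential therefore drops by at least $1/2$.
The final set satisfies $|U|\le4D/\log2<6D$, so it is a valid index.
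For this $U$, the rounds with $x_t\in h\setminus C_{U,t}$ are exactly the elements of $U$.
This proves (C1).

\subsubsection*{Step 2. Fresh Clean Points in the Resampled Sequence}

We use the following standard inequality.

\begin{lemma}\label{lem:mart}
Let $(E_j)$ be a finite sequence of events adapted to a filtration $(\Gc_j)$. With probability at least $1-\delta$,
\[
\sum_j\P(E_j\mid\Gc_{j-1})\le2\sum_j\mathbf 1_{E_j}+2\log(1/\delta).
\]
\end{lemma}
\begin{proof}
Put $\phi_j=\P(E_j\mid\Gc_{j-1})$. Then $\E[e^{-\mathbf 1_{E_j}}\mid\Gc_{j-1}]=1-(1-1/e)\phi_j\le e^{-\phi_j/2}$.
Thus $\exp\sum_j(\phi_j/2-\mathbf 1_{E_j})$ has mean at most one, and Markov's inequality applies.
\end{proof}

Since the injections are oblivious, $n:=n_s$ is deterministic, the injected instances are constants, and the clean instances are i.i.d.
Let $\delta:=1/(4T)$.
If $n\le128\log(1/\delta)$, then $n\le\kappa$ for a large enough $c$, and (C2) is trivial.
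Assume that $n>128\log(1/\delta)$.

Let $\Gc_j$ be generated by $(x_t)_{t\in I}$, $i^j$, and $z^j$.
Call draw $j$ \emph{fresh} if $i_j$ is a clean round that is not among $i_1,\ldots,i_{j-1}$, and let $\phi_j$ be the probability of this given $\Gc_{j-1}$.
Given $\Gc_{j-1}$, the instances at the clean rounds of $[s]$ that have not been drawn are still i.i.d.\ from $\mu$ and independent of $i_j$.
Therefore, for every set $W\subseteq\Xc$ determined by $\Gc_{j-1}$,
\begin{equation}\label{eq:fresh}
\P(\text{draw $j$ is fresh and }z_j\in W\mid\Gc_{j-1})=\phi_j\,\mu(W).
\end{equation}

We now discard three events, each of probability at most $\delta$.
First, the number of the $2r$ draws that hit clean rounds is binomial with mean at most $n/4$.
By the Chernoff bound it exceeds $n/2$ with probability at most $e^{-n/12}\le\delta$.
Outside this event, at least $n/2$ clean rounds remain undrawn throughout, so
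\begin{equation}\label{eq:phi}
\phi_j\ge\frac n{2s}\ge\frac n{32r}\qquad\text{for all }j\le2r .
\end{equation}
Second, apply Lemma~\ref{lem:mart} to the events that draws $1,\ldots,r$ are fresh.
In view of \eqref{eq:phi}, the number $n'$ of fresh draws among them satisfies $n'\ge n/64-\log(1/\delta)\ge n/128$.
Third, given $i^r$, these $n'$ points are i.i.d.\ from $\mu$.
Lemma~\ref{lem:vc} with $w=2D$, together with $\log(4/\delta)\le2D$, gives
\begin{equation}\label{eq:small}
\mu(h)\le\frac{16D}{n'}\le\frac{2048D}n=:\eps\qquad\text{for every $h\in\Hc$ that avoids }z^r .
\end{equation}

\subsubsection*{Step 3. The Measure of a Container}

Fix $U\subseteq I$ with $|U|\le m$. The class $V:=V_U$ is determined by $\Gc_r$.
For $r\le j<2r$, let
\[
W_j:=\bigl\{x: N_j(V[x])+N_j(V\setminus V[x])>\tfrac54N_j(V)\bigr\},
\]
a set determined by $\Gc_j$.
The sum in this definition is the number of traces of $V$ on the sequence $(z^j,x)$.
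Hence $z_{j+1}\in W_j$ implies $N_{j+1}(V)>\frac54N_j(V)$.
If $V$ is nonempty, the counts $N_j(V)$ are nondecreasing and lie in $[1,e^{2D}]$, so this happens for at most $2D/\log(5/4)\le9D$ values of $j$.
If $V$ is empty, then all the $W_j$ are empty, and so is $C(V)$.

Apply Lemma~\ref{lem:mart}, with $\delta/K$ in place of $\delta$, to the events that draw $j+1$ is fresh and $z_{j+1}\in W_j$.
Take a union bound over $U$, which discards a fourth event of probability at most $\delta$.
By \eqref{eq:fresh} and \eqref{eq:phi}, every $U$ then satisfies
\begin{equation}\label{eq:growth}
\frac1r\sum_{j=r}^{2r-1}\mu(W_j)\le\frac{32}n\bigl(18D+2\log(K/\delta)\bigr).
\end{equation}

Suppose that $V$ is nonempty, and choose one member of $V$ for each of its traces on $z^j$.
If $x$ is $j$-heavy for $V$ and $x\notin W_j$, then $N_j(V\setminus V[x])<\frac34N_j(V)$.
So more than a quarter of the traces are realized only by sets containing $x$, and $x$ belongs to more than a quarter of the chosen members.
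Each chosen member has measure at most $\eps$ by \eqref{eq:small}.
By Markov's inequality, the $j$-heavy points have measure at most $4\eps+\mu(W_j)$.
A second use of Markov's inequality, with \eqref{eq:container} and \eqref{eq:growth}, yields
\[
\mu(C(V))\le\frac2r\sum_{j=r}^{2r-1}\bigl(4\eps+\mu(W_j)\bigr)
\le8\eps+\frac{64}n\bigl(18D+2\log(K/\delta)\bigr)\le\frac{cD\log T}n .
\]
This holds for all $U$ simultaneously with probability at least $1-4\delta=1-1/T$.
Every nonempty container of the block has the form $C(V_U)$ with $|U|\le m$, so (C2) follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Combine Theorem~\ref{thm:tree} with Proposition~\ref{prop:containers}, taking $c\ge16$ there, and note that $J+1=O(\log T)$.
This gives the two bounds.
If $D\log^2T\le T$, then $B=\lceil\sqrt{DT}\rceil$ and $D\log^2T\le\sqrt{DT}\log T$, so both bounds are $O(\sqrt{DT}\log T)$.
Otherwise $\sqrt{DT}\log T>T$, and the last claim is trivial. \qed

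\subsection{Proof of Theorem~\ref{thm:selective}}

Use the containers of Proposition~\ref{prop:containers}, and choose $\Lambda=cD\log T$ with $\Lambda\ge\max\{\lambda+D,\kappa\}$.
If $B<\Lambda$, any learner that never abstains satisfies the theorem.
Otherwise put $\eta:=\sqrt{\Lambda/B}\le1$ and restart the following procedure in every block $(s,s+B]\cap[T]$.

There is one expert for each pair $(p,k)\in\Pc_s\times[K]$.
It abstains if $x_t\in C_{k,t}$ and predicts $f_p(x_t)$ otherwise.
Maintain exponential weights with rate $\eta$ and loss $\ell$, updated only on the rounds where the learner predicts.
If the abstaining experts have normalized weight greater than $\eta$, abstain.
Otherwise, draw $(p,k)$ according to the weights and predict $f_p(x_t)$.

On a round where the learner predicts, its probability of a mistake exceeds the weighted average loss of the experts by at most $\eta$.
Over at most $B$ such rounds, the sum of these averages exceeds the loss of any expert by at most $(D+\log K)/\eta+\eta B/8$ \citep[Theorem 2.2]{CBL2006}.
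For every $f\in\Fc$, condition (C1) gives an expert $(f(x^s),k)$ whose loss on these rounds exceeds that of $f$ by at most $m$.
On the predicted rounds of the block, the learner's loss therefore exceeds that of $f$ by at most
\[
m+\frac{D+\log K}\eta+\frac{9\eta B}8\le\frac\Lambda\eta+\frac{9\eta B}8=\frac{17}8\sqrt{\Lambda B}.
\]
This holds on every realization and for all $f$ at once.
There are at most $2T/B$ blocks, and $\pi_t(\bot)$ is always $0$ or $1$. Hence $\E[\SReg]\le5T\sqrt{\Lambda/B}$.

On the event in (C2), the weight of the experts that abstain on a clean instance has conditional mean at most $\kappa/n_s$.
By Markov's inequality the learner abstains with conditional probability at most $\min\{1,\kappa/(\eta n_s)\}$.
Applying \eqref{eq:harmonic} with $L=B$ and $\beta=\kappa/\eta\le\sqrt{\Lambda B}\le B$ gives $\E[\Abs]\le B+B\log(eT)+1$.
Finally, take $B=\lceil\Lambda^{1/3}T^{2/3}\rceil$ if $\Lambda\le T$. If $\Lambda>T$, the claimed rate is trivial. \qed

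\section{Related Work and Discussion}
\label{sec:related}

\citet{GHMS2023} introduced the injection model, noted that it extends to adversarial labels, and listed general VC classes with unknown $\mu$ and multiclass prediction among their open directions.
The realizable theory was developed by \citet{EdelmanGoel2026}, \citet{YuBlanchard2026}, and \citet{BEGNY2026}, and we claim nothing new about the binary realizable case.
A noisy variant was studied by \citet{Heinzler2025}.
The closest work is that of \citet{Montasser2026}, to whom agnostic learnability under bracketing assumptions, including that of halfspaces, is due.
Examples~\ref{ex:brackets} and~\ref{ex:halfspaces} only record the rates that our strategy attains under an assumption of this kind.
To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:selective} are the first guarantees with arbitrary labels and unknown $\mu$ that hold for all VC classes.

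Several ingredients are borrowed.
Mixing over a covering built from past instances is the method of \citet{BhattRyuKim2022}, who extended a scheme of \citet{BhattKim2021}; \citet{LazaricMunos2009} used it earlier for classification.
Nested coverings on a dyadic tree of epochs appear in the algorithm of \citet{Blanchard2025} for smoothed online learning.
Our tree differs in that each node pays for its disagreements with abstentions, following \citet{NeuZhivotovskiy2020}, at a rate inversely proportional to the length of its epoch.
As a result, the regret bound \eqref{eq:induction} needs no assumption on the instances.

Charging each mistake to a drop in the complexity of the version space on sampled points is the approach of \citet{GHMS2023} and of the later realizable work.
Indexing experts by the rounds on which a realizable learner errs is due to \citet{BPS2009}.
Averaging over prefixes to obtain a high-probability bound is in the spirit of \citet{ACSZ2023}.
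The term ``container'' and the use of triangulations for halfspaces follow \citet{BKMS2021}, and finite planes are a classical source of VC classes with poor approximations \citep{AHW1987}.

Our results have three limitations.
For classes without small brackets, the injected instances must be oblivious, because \eqref{eq:fresh} can fail when they depend on earlier clean instances.
The strategy is not computationally efficient, since it keeps up to $(T+1)^{6D}$ containers per block.
Finally, the upper and lower bounds differ by logarithmic factors, which we have not tried to optimize.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

This is the classical argument with random labels.
Let $\mu$ be uniform on a shattered set $\{u_1,\ldots,u_d\}$, let every round be clean, and let the labels be independent fair bits.
The learner makes $(T-\E[\Abs])/2$ mistakes in expectation.
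The best function makes $T/2-\frac12\sum_i|S_i|$ mistakes, where $S_i:=\sum_t\ind{x_t=u_i}(2y_t-1)$.
With $\tau:=T/d\ge1$, we have $\E S_i^2=\tau$ and $\E S_i^4\le\tau+3\tau^2\le4\tau^2$.
H\"older's inequality gives $\E|S_i|\ge(\E S_i^2)^{3/2}/(\E S_i^4)^{1/2}\ge\sqrt\tau/2$.
Thus $\E[\Reg]+\E[\Abs]/2\ge\sqrt{dT}/4$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

As in \citet{EdelmanGoel2026}, we build a sequence of stretches any one of which could be the clean one.
Here each stretch carries one noisy step of $d$ binary searches.

Let $\Xc=[d]\times[0,1]$, and let $\Fc$ consist of the functions $f_\theta(i,u)=\ind{u\le\theta_i}$ with $\theta\in[0,1]^d$.
This class has VC dimension $d$.
Put $M:=\lfloor T/L\rfloor$ and $\gamma:=\sqrt{d/(32L)}\le1/4$.
Draw independent fair bits $\sigma_{k,i}$ for $k\in[M]$ and $i\in[d]$, and set
\[
\theta_i:=\sum_{k=1}^M\sigma_{k,i}2^{-k},\qquad
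u_{k,i}:=\sum_{j<k}\sigma_{j,i}2^{-j}+2^{-k}.
\]
Then $f_\theta(i,u_{k,i})=\sigma_{k,i}$.
On each round $t$ of the $k$-th stretch $((k-1)L,kL]$, draw $i_t$ uniformly from $[d]$ and present $x_t=(i_t,u_{k,i_t})$.
Let $y_t$ equal $\sigma_t:=\sigma_{k,i_t}$ with probability $1/2+\gamma$, independently across rounds.
On any remaining rounds, inject a fixed point and label it by $f_\theta$.

Fix $k$ and condition on all the bits and on the indices $i_t$ outside stretch $k$.
The process is then an adversary with oblivious injections, whose clean rounds form stretch $k$ and whose $\mu$ is uniform on $\{(i,u_{k,i}):i\in[d]\}$.
The joint law of the instances, labels, and outputs does not depend on which $k$ is called clean.
By assumption, the expected number of abstentions in \emph{each} stretch is therefore at most $L/8$.

Now fix a round $t$ in stretch $k$, and condition on $i_1,\ldots,i_t$ and on all the bits other than $\sigma_t$.
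The learner's observations depend on $\sigma_t$ only through the labels of the $n$ earlier rounds of this stretch with index $i_t$, where $\E n\le L/d$.
The Kullback--Leibler divergence between the two laws of one such label is $2\gamma\log\frac{1+2\gamma}{1-2\gamma}\le16\gamma^2$.
By the inequalities of Pinsker and Jensen,
\[
\P(\hat y_t=\sigma_t)\le\frac12+\frac12\E\sqrt{8\gamma^2n}\le\frac12+\frac12\sqrt{\frac{8\gamma^2L}d}=\frac34 .
\]
Each stretch thus has, in expectation, at least $L/4-L/8=L/8$ rounds with $\hat y_t=1-\sigma_t$.

Compare the learner with $f_\theta$.
The noise in $y_t$ is independent of $(\hat y_t,\sigma_t)$, and the rounds after $ML$ contribute a nonnegative amount.
Since $ML\ge T/2$,
\[
\E[\SReg]\ge2\gamma\sum_{t\le ML}\P(\hat y_t=1-\sigma_t)\ge\frac{\gamma ML}4\ge\frac{\gamma T}8\ge\frac T{46}\sqrt{\frac dL}.
\]
The process is a mixture of adversaries with oblivious injections, so one of them attains this bound. \qed

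\section{Details of the Examples}
\label{app:examples}

\paragraph{Example~\ref{ex:segments}.}
A shattered triple would lie on one segment, with first coordinates $u_1<u_2<u_3$.
Any segment containing the last two points lies on the same line and contains the first point too.
So the VC dimension is at most two.
The segments of one line form a class of thresholds on $q$ points, and $q$ is unbounded, so the Littlestone dimension is infinite.

Let $\mu$ be uniform on $\mathbb F_q^2$.
If a bracket of width at most $1/4$ contains a full line, its upper endpoint is the indicator of a set $C$ with $\mu(C)\le1/4+1/q\le1/2$.
For uniformly random $(a,b)$, the values $au+b$, $u\in\mathbb F_q$, are uniform and pairwise independent.
The number of points of the corresponding line that lie in $C$ thus has mean at most $q/2$ and variance at most $q/4$.
By Chebyshev's inequality, $C$ contains at most a fraction $1/q$ of these lines.
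At least $q$ brackets are therefore needed.

\paragraph{Example~\ref{ex:brackets}.}
At the start of a block, take the $N$ brackets for $x^s$.
For each ordered pair $[l,u]$, $[l',u']$ of them, form the set of points at which $l,u,l',u'$ are not all equal.
Use this set as a container throughout the block if it contains at most $2b$ terms of $x^s$, and replace it by the empty set otherwise.

Suppose that $f\in[l,u]$ and $f'\in[l',u']$ agree on $x^s$.
The set formed from this pair contains $\{f\ne f'\}$.
A term of $x^s$ lies in it only if $l\ne u$ or $l'\ne u'$ there, so the set is kept.
Thus (C1) holds with $m=0$ and $K=N^2$.

By Sauer's lemma, the sets formed in this way from four members of $\Uc$ have at most $(2T+1)^{4v}$ traces on any $2T$ points.
Lemma~\ref{lem:diam} then gives (C2), under adaptive injections, for any
\[
\kappa\ge4b+16v\log(2T+1)+8\log(2T).
\]
Take $\kappa$ to be the right side plus $16D$, and apply Theorem~\ref{thm:tree}.

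\paragraph{Example~\ref{ex:halfspaces}.}
Write halfspaces as $f_w(x)=\ind{\langle w,(x,1)\rangle\ge0}$ with $w\in[-1,1]^{k+1}$.
The hyperplanes $\{w:\langle w,(x_i,1)\rangle=0\}$, $i\le s$, cut this cube into a polytopal complex with at most $(s+1)^{k+1}$ full-dimensional cells.
The simplices of its barycentric subdivision correspond to chains of faces.
A maximal chain has $k+2$ faces and is specified by a cell and $k+1$ successive choices of a facet.
Each facet is cut out by one of $s+2k+2$ hyperplanes, counting those that bound the cube.
The number of simplices of all dimensions is therefore at most
\[
2^{k+2}(s+1)^{k+1}(s+2k+2)^{k+1}=e^{O(k\log T)}.
\]

For each simplex, let $l$ and $u$ be the pointwise minimum and maximum of $f_w$ over its relative interior.
These relative interiors partition the cube, so the brackets $[l,u]$ cover $\Fc$.
Each of them lies in the relative interior of one face of the complex, so $l=u$ on $x^s$.

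Finally, consider the values $\langle w,(x,1)\rangle$ at the at most $k+2$ vertices $w$ of the simplex.
We have $l(x)=1$ exactly when none of them is negative, and $u(x)=0$ exactly when none is positive and at least one is negative.
The endpoints are thus fixed Boolean combinations of $O(k)$ halfspaces, and Sauer's lemma gives $v=O(k^2\log(k+1))$.
The stated rate follows from Example~\ref{ex:brackets} with $B=\lceil\sqrt{kT}\rceil$.

\end{document}
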